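# A van der Waerden inequality for quantum permanents and top Chern forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurvits conjectured that the quantum permanent of a separable doubly stochastic operator on $\mathbb C^n\otimes\mathbb C^n$ is at least $n!/n^n$. We prove this sharp bound in every dimension for operators containing a large enough proportion of white noise. The required proportion does not depend on $n$, and separability can be replaced by a much weaker assumption. For any fixed positive proportion of noise, we obtain the conjectured bound up to a factor independent of $n$. The first result yields an optimal pointwise inequality for top Chern forms. The conjecture without noise is not settled here.

MSC Classification 2020. 15A15, 32L05, 81P42

## 1. Introduction

Let $n\ge2$, and equip the space $M_n$ of complex $n\times n$ matrices with the inner product $\langle A,B\rangle=\operatorname{tr}(A^*B)$ and its norm $\|A\|$. Operator norms are denoted $|\cdot|$, and the trace of an operator on $M_n$ is denoted $\operatorname{Tr}$. A semipositive hermitian operator $\rho$ on $M_n$ is the covariance of a centered, circularly symmetric Gaussian matrix $K$:
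$$\mathbb E\,\langle A,K\rangle\langle K,B\rangle=\langle A,\rho B\rangle .\tag{1.1}$$
Put $\Phi_\rho(X)=\mathbb E\,KXK^*$. The *quantum permanent* of Gurvits [Gur04] is
$$\operatorname{QP}(\rho)=\det(\partial/\partial X)\det\Phi_\rho(X)=\mathbb E\,|\det K|^2,\tag{1.2}$$
the second equality being Wick's formula. If the entries of $K$ are independent with variances $a_{ij}$, this is the permanent of $(a_{ij})$.

**1.3. Definition.** *The operator $\rho\ge0$ is said to be*

(a) *doubly stochastic if $\mathbb E\,KK^*=\mathbb E\,K^*K=I$,*

(b) *separable if it is a nonnegative combination of orthogonal projections onto matrices of rank one.*

The simplest example is $\rho_0=\frac1n\mathrm{Id}$, for which $\operatorname{QP}(\rho_0)=n!/n^n$. The following conjecture is stated in [Gur04].

**1.4. Gurvits' problem.** *Does every separable doubly stochastic operator satisfy $\operatorname{QP}(\rho)\ge n!/n^n$?*

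For ordinary permanents, this is the van der Waerden inequality of Egorychev [Ego81] and Falikman [Fal81]. Gurvits [Gur06] proved the case of mixed discriminants. In these cases one of the two determinants in (1.2) can be replaced by a product of linear forms, which is no longer possible in general. The best published general bound that we know is $\operatorname{QP}(\rho)\ge e^{-n}$. It follows from an inequality of Anari and Oveis Gharan [AO17] on stable polynomials (see also [GL21]), and it misses the conjectured value by a factor of about $\sqrt{2\pi n}$.

For a doubly stochastic $\rho$ and $0\le\theta\le1$, we set
$$\rho_\theta=\theta\rho+(1-\theta)\rho_0,\qquad t(\rho)=\operatorname{Tr}(\rho-\rho_0)^2=\operatorname{Tr}\rho^2-1 .\tag{1.5}$$
Our main result is as follows.

**1.6. Theorem.** *Let $\rho\ge0$ be doubly stochastic, with $|\rho|\le1$. For all $n\ge2$ and $0\le\theta\le10^{-4}$,*
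$$\operatorname{QP}(\rho_\theta)\ \ge\ \Big(1+\frac{\theta^2\,t(\rho)}{200}\Big)\frac{n!}{n^n}.$$

The assumption $|\rho|\le1$ holds for separable doubly stochastic operators, and more generally for those with semipositive partial transpose, by the reduction criterion of [HH99]. Under this weaker assumption some noise is necessary. Indeed, for $n$ odd, $\frac2{n-1}$ times the projection onto skew-symmetric matrices is doubly stochastic, has norm at most $1$, and has quantum permanent $0$. For separable operators we can treat any amount of noise, with a loss.

**1.7. Theorem.** *For every $\theta\in\,]0,1[$ there is $c(\theta)>0$ such that, for all $n\ge2$ and all separable doubly stochastic $\rho$,*
$$\operatorname{QP}(\rho_\theta)\ \ge\ \frac{\sqrt{1-\theta}}{120}\;e^{c(\theta)\,t(\rho)}\;\frac{n!}{n^n}.$$
*In particular, $\rho_\theta$ satisfies Gurvits' inequality as soon as $\operatorname{Tr}\rho^2$ exceeds a constant depending only on $\theta$.*

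Quantum permanents also occur in complex geometry. Let $(E,h)$ be a hermitian holomorphic vector bundle of rank $n$ on an $n$-dimensional manifold, with curvature
$$\Theta=i\sum c_{jk\lambda\mu}\,dz_j\wedge d\bar z_k\otimes e_\lambda^*\otimes e_\mu ,$$
and assume $\omega=\operatorname{tr}_E\Theta>0$. Let $\rho$ be the matrix $(c_{jk\lambda\mu})_{(j,\lambda),(k,\mu)}$ in frames that are orthonormal for $\omega$ and $h$. Then the top Chern form is, up to the usual power of $2\pi$,
$$\det\Theta=\operatorname{QP}(\rho)\,\omega^n/n!\,;$$
see Finski [Fin22]. This form is nonnegative under Nakano semipositivity [Fin22], whereas it can be negative under Griffiths positivity [Du26]. Theorem 1.6 gives a sharp lower bound.

**1.8. Corollary.** *Assume that $\Theta$ is Nakano and dual Nakano semipositive, and that $\Lambda_\omega\Theta=\mathrm{Id}_E$. For $s\ge10^4/n$, the curvature $\Theta_s=\Theta+s\,\omega\otimes\mathrm{Id}_E$ of $E\otimes(\det E)^s$ satisfies*
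$$\det\Theta_s\ \ge\ \Big(\frac1n\operatorname{tr}_E\Theta_s\Big)^n,$$
*with equality exactly at the points where $\Theta$ is projectively flat.*

Indeed, the hypotheses say that $\rho$ is doubly stochastic and has semipositive partial transpose. The matrix of $\Theta_s$ is $(1+ns)\rho_\theta$, with $\theta=1/(1+ns)$.

In section 2, we show that the logarithm of the generating function of the quantum subpermanents is convex along the segment from $\rho_0$ to $\rho$, when its variable is small. We use Gaussian interpolation towards an isotropic model, as in [BBH23], but under a measure weighted by a determinant. Section 3 derives Theorem 1.6. In section 4, the estimate is propagated by means of stable polynomials, which gives Theorem 1.7.

These results do not solve Problem 1.4. They say nothing for $\theta=1$. For $10^{-4}<\theta<1$ and bounded $\operatorname{Tr}\rho^2$, they give the inequality only up to a constant factor.

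## 2. Convexity of the subpermanent functional

Let us put
$$\sigma_k(\rho)=\mathbb E\,\|\Lambda^kK\|^2,\qquad Z_\rho(\lambda)=\mathbb E\det(I+\lambda KK^*)=\sum_{k=0}^n\sigma_k(\rho)\lambda^k .\tag{2.1}$$
Thus $\sigma_n=\operatorname{QP}$ and $\sigma_k(\rho_0)=\binom nk^2k!\,n^{-k}$.

**2.2. Proposition.** *Let $\rho\ge0$ be doubly stochastic with $|\rho|\le1$, and let $0<\lambda\le1/60$. Then*
$$\frac{d^2}{ds^2}\log Z_{\rho_s}(\lambda)\ge\frac12\lambda^2\,t(\rho)\qquad(0\le s\le1),$$
*and*
$$Z_\rho(\lambda)\ge e^{\lambda^2t(\rho)/4}\,Z_{\rho_0}(\lambda).$$

*Proof.* Write $t=t(\rho)$ and $C=\rho-\rho_0$. Let $(E_\mu)$ be an orthonormal basis of $M_n$ with $CE_\mu=c_\mu E_\mu$, so that $\sum c_\mu=0$ and $\sum c_\mu^2=t$. Define
$$T(Y)=\sum c_\mu E_\mu YE_\mu^*,\qquad T^*(X)=\sum c_\mu E_\mu^*XE_\mu .$$
The operator $T=\Phi_\rho-\Phi_{\rho_0}$ has Hilbert–Schmidt norm $\sqrt t$, and $T(I)=T^*(I)=0$. It agrees with $\Phi_\rho$ on trace free matrices. By the Schwarz inequality, a unital and trace preserving completely positive map is a contraction for $\|\cdot\|$. Therefore
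$$\|T(Y)\|\le\|Y^\circ\|,\qquad \|T^*(X)\|\le\|X^\circ\|,\tag{2.3}$$
where $^\circ$ denotes the trace free part.

(a) *Differentiation formulas.* In this proof, $K$ has covariance $\lambda\rho_s$, and $\mathbb E_s$ is the corresponding expectation. For a function $\varphi$ of $K$, let $\partial_E\varphi$ and $\bar\partial_E\varphi$ be the derivatives of $\varphi(K+wE)$ in $w$ and $\bar w$ at $w=0$. Put $\mathcal L=\sum c_\mu\partial_{E_\mu}\bar\partial_{E_\mu}$. For smooth functions whose derivatives have polynomial growth, we have
$$\frac d{ds}\mathbb E_s\varphi=\lambda\,\mathbb E_s\mathcal L\varphi .$$
We introduce
$$F=\det(I+KK^*),\quad G=(I+KK^*)^{-1},\quad H=(I+K^*K)^{-1},\quad R=GK=KH .$$
Then $0<G,H\le I$ and $|R|\le\frac12$. Moreover $RR^*\le I-G\le KK^*$ and $R^*R\le I-H\le K^*K$. Direct differentiation gives
$$\begin{aligned}
&\partial_E\log F=\langle R,E\rangle,&&\partial_ER=GEH,&&\bar\partial_ER=-RE^*R,\\
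&\partial_EG=-GER^*,&&\partial_EH=-R^*EH .
\end{aligned}\tag{2.4}$$
The $\bar\partial_E$ derivatives of $G$ and $H$ are obtained by taking adjoints. It follows that
$$\begin{aligned}
\mathcal LG&=R\,T^*(G)R^*-G\,T(H)G,\\
\mathcal LH&=R^*T(H)R-H\,T^*(G)H,\\
\mathcal LR&=-R\,T^*(G)H-G\,T(H)R,
\end{aligned}\tag{2.5}$$
and that
$$a:=\mathcal LF/F=\langle R,CR\rangle+\operatorname{tr}\big(G\,T(H)\big).$$

Let $\mathbf E\varphi=\mathbb E_s(F\varphi)/\mathbb E_sF$. All variances and covariances in this section refer to $\mathbf E$. For real $\varphi$, the Leibniz rule yields
$$\frac d{ds}\mathbf E\varphi=\lambda\big(\operatorname{Cov}(a,\varphi)+\mathbf E\,\mathcal D\varphi\big),\qquad \mathcal D\varphi:=\mathcal L\varphi+2\operatorname{Re}\partial_{CR}\varphi .\tag{2.6}$$
Since $z(s):=Z_{\rho_s}(\lambda)=\mathbb E_sF$, we get
$$(\log z)'=\lambda\,\mathbf Ea,\qquad(\log z)''=\lambda^2\big(\operatorname{Var}a+\mathbf E\,\mathcal Da\big).\tag{2.7}$$
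At $s=0$, the weighted measure is invariant under $U(n)\times U(n)$. Then $\mathbf EG$, $\mathbf EH$, $\mathbf E(G\otimes H)$ and the covariance of $R$ are scalar, and so $(\log z)'(0)=0$. It therefore suffices to prove that $\mathbf E\,\mathcal Da\ge t/2$ for all $s$.

(b) *Variance estimates.* The second derivative of $\log F$ along the real line of direction $E$ is
$$2\langle E,GEH\rangle-2\operatorname{Re}\langle E,RE^*R\rangle\le\tfrac52\|E\|^2 .$$
Write $K=(\lambda\rho_s)^{1/2}\xi$, where $\xi$ has density proportional to $e^{-\|\xi\|^2}$. As $|\rho_s|\le1$, the function $\|\xi\|^2-\log F$ has real Hessian at least $2-\frac52\lambda\ge1$. The Brascamp–Lieb inequality [BL76] gives $\operatorname{Var}\varphi\le\mathbf E\|\nabla_\xi\varphi\|^2$. In particular
$$\operatorname{Var}\varphi\le2\lambda\,\mathbf E\big(\|\partial\varphi\|^2+\|\bar\partial\varphi\|^2\big),\qquad\|\partial\varphi\|:=\sup_{\|E\|=1}|\partial_E\varphi| .\tag{2.8}$$

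Invariance under $K\mapsto e^{i\vartheta}K$ shows that $\mathbf EK=\mathbf ER=0$. Applied to linear functions of $K$, the Brascamp–Lieb inequality bounds the weighted covariance of $K$ by $2\lambda\rho_s$. Hence
$$\mathbf E\,RR^*\le\mathbf E(I-G)\le2\lambda I,\qquad\mathbf E\,R^*R\le\mathbf E(I-H)\le2\lambda I .\tag{2.9}$$
For $\|E\|=1$, formulas (2.4) and (2.8) also give
$$\mathbf E|\langle E,R\rangle|^2\le3\lambda,\qquad\operatorname{Var}\langle E,G\rangle\le\lambda,\qquad\operatorname{Var}\langle E,H\rangle\le\lambda .\tag{2.10}$$

(c) *Control of the partial contractions.* Put
$$\alpha=\|CR\|,\quad\beta=\|T(H)\|,\quad\gamma=\|T^*(G)\|,\quad y(s)^2=\mathbf E(\alpha^2+\beta^2+\gamma^2).$$
We claim that
$$y(s)^2\le6\lambda t .\tag{2.11}$$
Summing (2.10) over an orthonormal basis and using (2.3), we find
$$y^2\le5\lambda t+\|\mathbf EG^\circ\|^2+\|\mathbf EH^\circ\|^2 .$$
By (2.4),
$$\partial_Ea=\langle CR,GEH\rangle-\langle RE^*R,CR\rangle-\operatorname{tr}\big(GER^*T(H)\big)-\operatorname{tr}\big(T^*(G)R^*EH\big).\tag{2.12}$$
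Thus $\|\partial a\|\le\frac54\alpha+\frac12\beta+\frac12\gamma$, and (2.8) gives $\operatorname{Var}a\le9\lambda y^2$.

Now let $\varphi=\operatorname{tr}(XG)$, where $X$ is hermitian, trace free and of norm $1$. By (2.4) and (2.5), we have $|\mathcal D\varphi|\le\alpha+\beta+\frac14\gamma$. From (2.6) and (2.10) we conclude that
$$\Big|\frac d{ds}\mathbf E\varphi\Big|\le\lambda\Big(3\lambda+\frac32\Big)y\le2\lambda y .$$
Since $\mathbf E\varphi=0$ at $s=0$, this gives $\|\mathbf EG^\circ\|\le2\lambda y_*$, where $y_*=\sup_sy(s)<\infty$. The same argument applies to $H$. Therefore $y_*^2\le5\lambda t+8\lambda^2y_*^2$, and (2.11) follows.

(d) *The main term.* Expanding $\mathcal Da$ by the Leibniz rule, we obtain
$$\mathcal Da=I_1+I_2+2\operatorname{Re}I_3+J,$$
where
$$\begin{aligned}
I_1&=\sum c_\mu c_\nu\,|\langle E_\nu,GE_\mu H\rangle|^2,\\
I_2&=\sum c_\mu c_\nu\,|\operatorname{tr}(E_\nu^*RE_\mu^*R)|^2,\\
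I_3&=\sum c_\mu c_\nu\operatorname{tr}\big(GE_\mu R^*\,E_\nu\,HE_\mu^*\,RE_\nu^*\big),\\
J&=2\operatorname{Re}\langle CR,\mathcal LR\rangle+\operatorname{tr}\big(\mathcal LG\;T(H)\big)+\operatorname{tr}\big(T^*(G)\,\mathcal LH\big)+2\operatorname{Re}\partial_{CR}a .
\end{aligned}$$
For $E=CR$, the first term of (2.12) is nonnegative. Using (2.5), we thus get
$$J\ge-\Big(\tfrac12\alpha^2+\beta^2+\gamma^2+2\alpha\beta+2\alpha\gamma+\tfrac12\beta\gamma\Big)\ge-\tfrac52(\alpha^2+\beta^2+\gamma^2).$$
By (2.11), $\mathbf EJ\ge-15\lambda t$.

Let $N$ be the semipositive operator $E\mapsto E-GEH$. Since $\operatorname{Tr}(CNCN)\ge0$, we have
$$I_1=\operatorname{Tr}\big(C(\mathrm{Id}-N)C(\mathrm{Id}-N)\big)\ge t-2\sum c_\mu^2\langle E_\mu,NE_\mu\rangle .$$
Moreover $\langle E,NE\rangle\le\langle E,(I-G)E\rangle+\langle E,E(I-H)\rangle$. By (2.9), $\mathbf EI_1\ge t-8\lambda t$.

To treat the two remaining terms, set $W=\sum c_\mu^2\|RE_\mu^*\|^2$. Again by (2.9), $\mathbf EW\le2\lambda t$. The trace occurring in $I_2$ is symmetric in $\mu$ and $\nu$, and $2|c_\mu c_\nu|\le c_\mu^2+c_\nu^2$. Hence
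$$|I_2|\le\sum c_\mu^2\|RE_\mu^*R\|^2\le\tfrac14W .$$
Finally, the expression $\operatorname{tr}(ABA'B')$ pairs the entries of $A\otimes A'$ bijectively with those of $B\otimes B'$. The Cauchy–Schwarz inequality gives
$$|I_3|\le\Big\|\sum c_\mu\,GE_\mu R^*\otimes HE_\mu^*\Big\|\;\Big\|\sum c_\nu\,E_\nu\otimes RE_\nu^*\Big\|\le W .$$
In the last step we dropped the contractions $G,H$ and used the orthonormality of the $E_\mu$.

Altogether,
$$\mathbf E\,\mathcal Da\ge t\Big(1-8\lambda-\tfrac12\lambda-4\lambda-15\lambda\Big)\ge t(1-30\lambda)\ge\frac t2 .$$
The proposition follows from (2.7). $\square$

## 3. White noise and the sharp inequality

We first express $\operatorname{QP}(\rho_\theta)$ as an average of the quotients studied above. Put $s_k=\sigma_k(\rho)/\sigma_k(\rho_0)$. For $0<\theta<1$, let $k$ be a binomial random variable with parameters $(n,\theta)$. Given $k$, let $v>0$ have density $e^{-v}v^{n-k}/(n-k)!$, and set
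$$\ell=\frac{\theta n}{(1-\theta)v}.\tag{3.1}$$

**3.2. Lemma.** *We have*
$$\frac{\operatorname{QP}(\rho_\theta)}{\operatorname{QP}(\rho_0)}=\mathbb E\,s_k,\qquad\mathbb E(s_k\mid v)=\frac{Z_\rho(\ell)}{Z_{\rho_0}(\ell)} .$$

*Proof.* The operator $\rho_\theta$ is the covariance of $\sqrt\theta\,K+\sqrt{1-\theta}\,K_0$, where $K$ and $K_0$ are independent with covariances $\rho$ and $\rho_0$. Distinct minors of $K_0$ are orthogonal, and a minor of size $j$ has second moment $j!/n^j$. Expanding the determinant of the sum, we find
$$\operatorname{QP}(\rho_\theta)=\sum_{k=0}^n\theta^k\sigma_k(\rho)\,(n-k)!\Big(\frac{1-\theta}n\Big)^{n-k}=\frac{n!}{n^n}\sum_{k=0}^n\binom nk\theta^k(1-\theta)^{n-k}s_k .$$
For fixed $v$, the joint density of $(k,v)$ is proportional to $\sigma_k(\rho_0)\ell^k$. This gives the second identity. $\square$

Proposition 2.2 covers the event $\ell\le1/60$. On its complement, a crude estimate is enough.

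**3.3. Lemma.** *If $\rho\ge0$ is doubly stochastic, then $s_0=s_1=1$, $s_2\ge1$, and $s_k\ge1-n^4t(\rho)$ for all $k$.*

*Proof.* The assertions for $k=0,1$ are clear. Wick's formula gives
$$2\sigma_2(\rho)=n^2-2n+\operatorname{Tr}\rho^2=(n-1)^2+t(\rho),$$
whence $s_2\ge1$.

In general, Wick's formula shows that $\sigma_k(\rho)=\operatorname{Tr}(\Pi_k\,\rho^{\otimes k})$ for a semipositive operator $\Pi_k$ independent of $\rho$. Substitute $\rho=\rho_0+C$ and put $x=n|C|\le n\sqrt{t(\rho)}$. The part which is linear in $C$ vanishes, by unitary invariance and the relation $\operatorname{Tr}C=0$. The part of degree $j$ has absolute value at most $\binom kjx^j\sigma_k(\rho_0)$. If $kx\le1$, we obtain
$$|s_k-1|\le e^{kx}-1-kx\le(kx)^2\le n^4t(\rho).$$
If $kx>1$, the asserted lower bound is negative, while $s_k\ge0$. $\square$

*Proof of Theorem 1.6.* We may assume $\theta>0$. Let $\mathcal B$ be the event $\ell>1/60$. Equivalently $v<\varepsilon n$, where $\varepsilon=60\theta/(1-\theta)\le61\theta$. We have
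$$\mathbb P(\mathcal B\mid k)\le\frac{(\varepsilon n)^{n-k+1}}{(n-k+1)!}\le e^n\varepsilon^{n-k+1}.$$
Using $\binom nk\le\binom nj\binom{n-j}{k-j}$ for $k\ge j$, we infer
$$\mathbb P(\mathcal B,\ k\ge j)\le e^n\binom nj\theta^j(61\theta)^{n-j+1}.\tag{3.4}$$
For $j=0$, this gives $\mathbb P(\mathcal B)\le\frac1{100}$. For $j=3$ and $n\ge3$, it gives
$$n^4\,\mathbb P(\mathcal B,\ k\ge3)\le\tfrac16n^7e^n\theta^3(61\theta)^{n-2}\le\frac{\theta^2}{200}.$$
In fact, for $\theta\le10^{-4}$ the middle expression decreases with $n\ge3$, and it is at most $0.0045\,\theta^2$ when $n=3$. For $n=2$, the event $k\ge3$ is empty.

Next, $\mathbb Ev=n(1-\theta)+1\le\frac32n$, so that $\mathbb P(v>3n)\le\frac12$. Consequently $\theta/3\le\ell\le1/60$ with probability at least $0.49$. We apply Proposition 2.2 and Lemma 3.2 outside $\mathcal B$, and Lemma 3.3 on $\mathcal B$. This yields
$$\mathbb E\,s_k-1\ \ge\ \Big(\frac{0.49}{36}-\frac1{200}\Big)\theta^2t(\rho)\ \ge\ \frac{\theta^2t(\rho)}{200}.\qquad\square$$

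## 4. Separable operators and arbitrary noise

A real polynomial is *stable* if it does not vanish when all its variables have positive imaginary part. We use the following known results.

(a) If $f$ is stable and affine in each variable, and $c\ge0$, then $(1-c\,\partial_i\partial_j)f$ is stable or zero for $i\ne j$ [BB09]. Moreover $\partial_if\,\partial_jf\ge f\,\partial_i\partial_jf$ at all real points [Brä07].

(b) A stable polynomial with nonnegative coefficients is log-concave on the positive orthant. This is Gårding's inequality [Går59], applied after homogenization.

(c) Let $P=\sum P_\kappa w^\kappa$ and $Q=\sum Q_\kappa w^\kappa$ be stable with nonnegative coefficients. Then, for every vector $b\ge0$, we have [AO17]
$$\sum_\kappa\kappa!\,P_\kappa Q_\kappa\ \ge\ \prod_a(b_a/e)^{b_a}\;\inf_{w>0}\frac{P(w)}{w^b}\;\inf_{w>0}\frac{Q(w)}{w^b}.$$

For $\lambda>0$, define $g\in\,]0,1[$ and $\phi$ by
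$$\lambda g^2=1-g,\qquad\phi(\lambda)=g-1-2\log g .\tag{4.1}$$
One checks that $\phi'(\lambda)=g^2$ and $1/g\le1+\sqrt\lambda$.

**4.2. Proposition.** *Let $\rho$ be separable and doubly stochastic, and put $h(\lambda)=\log Z_\rho(\lambda)-n\phi(\lambda)$. Then $h\ge0$ and $h'\ge-2h$.*

*Proof.* We can write $K=\sum_a\sqrt{m_a}\,\zeta_a\,u_av_a^*$. Here the $\zeta_a$ are independent standard complex Gaussian variables, the weights $m_a$ are positive, and the unit vectors $u_a,v_a$ satisfy
$$\sum m_au_au_a^*=\sum m_av_av_a^*=I .$$
The polynomials
$$p(x)=\det\sum m_ax_a\,u_au_a^*,\qquad q(y)=\det\sum m_ay_a\,v_av_a^*$$
are stable, homogeneous of degree $n$, affine in each variable, and have nonnegative coefficients. Since $p(\mathbf 1)=1$ and $\partial_ap(\mathbf 1)=m_a$, the inequality between the arithmetic and geometric means gives $p(x)\ge\prod x_a^{m_a}$ for $x>0$. The same holds for $q$. Set
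$$\mathcal F(x,y)=\prod_a\Big(1+\frac\lambda{m_a}\partial_{x_a}\partial_{y_a}\Big)p(x)q(y)=\sum_S\lambda^{|S|}m^{-S}\,\partial^Sp(x)\,\partial^Sq(y).$$
By the Cauchy–Binet formula, $\partial^Sp(\mathbf 1)=m^S\|\bigwedge_{a\in S}u_a\|^2$, and likewise for $q$. The same formula then shows that $\mathcal F(\mathbf 1,\mathbf 1)=Z_\rho(\lambda)$.

We apply (c) with
$$P(w)=p\big((x_a+\lambda w_a/m_a)_a\big),\qquad Q(w)=q(\mathbf 1+w),\qquad b_a=(1-g)m_a .$$
Using $A+B\ge(A/g)^g\big(B/(1-g)\big)^{1-g}$ for $A,B>0$, we obtain
$$\log\mathcal F(x,\mathbf 1)\ge n\phi(\lambda)+g\sum m_a\log x_a\qquad(x>0).\tag{4.3}$$
In particular $h\ge0$.

Let $\xi_a=m_a^{-1}\partial_{x_a}\log\mathcal F$ and $\eta_a=m_a^{-1}\partial_{y_a}\log\mathcal F$, both evaluated at $(\mathbf 1,\mathbf 1)$. They lie in $]0,1]$, by the above expression of $\partial^Sp(\mathbf 1)$ and Hadamard's inequality. By (a), the polynomial $\mathcal F(x,-y)$ is stable. Hence so is $\mathcal F(x,\mathbf 1)$, and (b) gives
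$$\log\mathcal F(x,\mathbf 1)\le\log Z_\rho(\lambda)+\sum m_a\xi_a(x_a-1).$$
Comparing this with (4.3) at $x_a=g/\xi_a$, we find
$$h\ge\sum m_a\Big(g\log\frac g{\xi_a}-g+\xi_a\Big)\ge\frac12\sum m_a(\xi_a-g)^2 .\tag{4.4}$$
The same bound holds for $\eta$.

Now $\partial_\lambda\mathcal F=\sum m_a^{-1}\partial_{x_a}\partial_{y_a}\mathcal F$. The second assertion of (a), applied to $\mathcal F(x,-y)$, therefore implies
$$h'+ng^2\ge\sum m_a\xi_a\eta_a .$$
Euler's identity gives
$$\sum m_a\xi_a=\sum m_a\eta_a=n-\lambda(h'+ng^2)=ng-\lambda h' .$$
Combining these relations with (4.4) and the Cauchy–Schwarz inequality, we get
$$(1+2g\lambda)\,h'\ge\sum m_a(\xi_a-g)(\eta_a-g)\ge-2h .$$
As $h\ge0$, this proves $h'\ge-2h$. $\square$

**4.5. Lemma.** *We have $e^{n\phi(\lambda)}\le Z_{\rho_0}(\lambda)\le e\,g^{-1/2}e^{n\phi(\lambda)}$.*

*Proof.* The lower bound is Proposition 4.2 for $\rho_0$. Put
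$$\pi_\mu(j)=e^{-\mu}\mu^j/j!,\qquad b_k=\binom nk(1-g)^kg^{n-k}.$$
A direct calculation shows that
$$e^{-n\phi(\lambda)}\,\sigma_k(\rho_0)\lambda^k=b_k\,\frac{\pi_{ng}(n-k)}{\pi_n(n)} .$$
Stirling's inequalities give $\pi_\mu(j)\le\mu^{-1/2}$ and $\pi_n(n)\ge1/(e\sqrt n)$. It remains to sum over $k$. $\square$

*Proof of Theorem 1.7.* For $\lambda\le1/60$, Proposition 2.2 and Lemma 4.5 give $h(\lambda)\ge\lambda^2t(\rho)/4$. By Proposition 4.2, the function $e^{2\lambda}h(\lambda)$ is nondecreasing. Hence, for every $\lambda>0$,
$$\frac{Z_\rho(\lambda)}{Z_{\rho_0}(\lambda)}\ \ge\ \frac1{e\,(1+\sqrt\lambda)^{1/2}}\exp\Big(\tfrac14e^{-2\lambda}\min\big(\lambda,\tfrac1{60}\big)^2\,t(\rho)\Big).\tag{4.6}$$

Consider the variable $v$ of section 3. It satisfies $\mathbb Ev=n(1-\theta)+1$ and $\operatorname{Var}v\le2\,\mathbb Ev$, so that $\mathbb Ev^2\le3(\mathbb Ev)^2$. The Paley–Zygmund and Markov inequalities show that
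$$\tfrac12\mathbb Ev\le v\le24\,\mathbb Ev$$
with probability at least $\frac1{12}-\frac1{24}=\frac1{24}$. On this event,
$$\frac\theta{60}\le\ell\le\frac2{(1-\theta)^2},\qquad1+\sqrt\ell\le\frac3{1-\theta}.$$
Since $24e\sqrt3<120$, Lemma 3.2 and (4.6) prove the theorem with
$$c(\theta)=\frac14\Big(\frac\theta{60}\Big)^2e^{-4/(1-\theta)^2}.\qquad\square$$

**4.7. Remark.** The numerical constants have not been optimized. However, Problem 1.4 cannot be solved by proving that $\operatorname{QP}(\rho_\theta)$ increases on all of $[0,1]$. Wanless [Wan99] showed that this monotonicity already fails for ordinary permanents.
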